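\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dist}{\mathsf{d}}

\title[Sharp thresholds for a nonlocal conservation law]{Sharp thresholds for existence, uniqueness, and smoothing of measure solutions to a conservation law with nonlocal flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $\partial_t\rho+\partial_x(\rho\,v(V\ast\rho))=0$ with probability measures as initial data, a decreasing velocity $v$, and a one-sided kernel $V$ with a jump of size $\lambda$ at the origin. Di Francesco, Fagioli, and Radici proved well-posedness and a measure-to-$L^\infty$ smoothing effect when $V$ is Lipschitz away from the origin. We allow an additional part of bounded variation, with positive and negative variations $J_+$ and $J_-$. Solutions without atoms at positive times exist if $J_+\le\lambda$, are bounded if $J_+<\lambda$, and are unique if $J_++J_-\le\lambda$ or $J_-=0$. Each of these three statements is false for every pair $(J_+,J_-)$ outside its range. In particular, the problem is well posed for all bounded monotone kernels, whereas $L^\infty$ smoothing fails for the constant look-ahead kernel. For monotone kernels we also prove a decay estimate which is uniform in the local limit. When $v$ is affine and the monotone kernel has no Cantor part, we find the optimal short-time smoothing constant.
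\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Cauchy problem for
\begin{equation}\label{eq:main}
\partial_t\rho+\partial_x\big(\rho\,v(V\ast\rho)\big)=0\,,\qquad x\in\R\,,\quad t>0\,,
\end{equation}
with an initial datum $\rho_0$ in the set $\Prob(\R)$ of probability measures. We ask how rough the kernel $V$ may be if every such datum is to generate a unique solution which loses its atoms at once. Writing $H=\mathbf 1_{(0,+\infty)}$, we assume throughout:
\begin{itemize}
\item[(V1)] $V=0$ on $(0,+\infty)$ and $V(0)=\lambda>0$.
\item[(V2)] There are an $L$-Lipschitz function $U:\R\to\R$ and a finite signed Borel measure $\mu$ on $(-\infty,0)$ such that
\[
V(x)=U(x)+\mu((-\infty,x))-\lambda H(x)\,.
\]
\item[(v)] There are $0<b\le\Lambda$ such that $b(r_2-r_1)\le v(r_1)-v(r_2)\le\Lambda(r_2-r_1)$ for all $r_1\le r_2$.
\end{itemize}
If $V\ge0$, only the values of $v$ on $[0,+\infty)$ matter, and (v) is needed only there. With $\mu=\mu_+-\mu_-$ the Jordan decomposition, we set
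\[
J_+=\mu_+(\R)\,,\qquad J_-=\mu_-(\R)\,,\qquad J=J_++J_-\,.
\]
Our results apply to any decomposition as in (V2). For a piecewise Lipschitz kernel one may take as $J_+$ and $J_-$ the total sizes of the upward and downward jumps in $(-\infty,0)$. For a kernel in $BV(\R)$, truncating the absolutely continuous part of $DV$ brings $J_\pm$ as close as we wish to the positive and negative variations of the singular part of $DV$ in $(-\infty,0)$.

Equation \eqref{eq:main} is a standard model of traffic in which drivers react to the density ahead of them \cite{BG}. For bounded initial data its theory is well developed, see \cite{BG,KP17}, and it extends to $BV$ kernels, locally in time \cite{GR,CDKP,CCS}. Much recent work concerns the limit in which a monotone kernel concentrates at the origin and \eqref{eq:main} becomes
\begin{equation}\label{eq:local}
\partial_t\rho+\partial_x(\rho\,v(\rho))=0\,,
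\end{equation}
see for instance \cite{CCMS,CDH,KP26}. For exponential kernels, Ole\u{\i}nik-type and decay estimates are proved in \cite{Oleinik,CDKPZ}.

Less is known for measure data. Kernels which are Lipschitz on the whole line are covered by \cite{CLM}, and the sign kernel with a linear velocity by \cite{BCDP}. The closest work to ours, and our starting point, is that of Di Francesco, Fagioli, and Radici \cite{DFFR}, who treat the case $\mu=0$. They prove that each datum with finite $p$-th moment generates exactly one solution which is bounded at positive times, that the solution is Lipschitz stable in the $p$-Wasserstein distance, and that
\begin{equation}\label{eq:DFFR}
\|\rho(t)\|_{L^\infty}\le\frac{\Lambda L}{b\lambda}\big(1-e^{-\Lambda Lt}\big)^{-1}\,.
\end{equation}
Their key observation is that, in the quantile variable $z$, the jump at the origin becomes the explicit term $-\lambda z$, after which the Cauchy--Lipschitz theorem applies. A second jump cannot be removed in this way. This excludes, for example, the constant look-ahead kernel $\eta^{-1}\mathbf 1_{(-\eta,0]}$.

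We show that the outcome is decided by a competition between $\lambda$ and $J_\pm$. There is a unique solution without atoms whenever $J_++J_-\le\lambda$, and it is bounded at positive times if also $J_+<\lambda$. We determine the exact region of the $(J_+,J_-)$-plane for each of existence, uniqueness, and boundedness. The constant look-ahead kernel lies on the boundary, with $J_+=\lambda$ and $J_-=0$. For it the problem is well posed and solutions are absolutely continuous at positive times, but they need not belong to any $L^q$ with $q>1$. This kernel was already known to dissipate poorly, since it admits undamped periodic travelling waves \cite{HD}.

We use the quantile formulation of \cite{DFFR}, with maximum principles in place of the fixed point argument. The main difficulty is uniqueness when $J_->0$. In that case the Lipschitz constant of the velocity is of order $1/t$, which is not integrable at $t=0$. We therefore first identify the way in which the initial atoms open up. This is a Riemann problem for a countable diagonal hyperbolic system, with one unknown for each atom; see \cite{EM,JR} for finite systems of this kind with monotone data. For monotone kernels we use the monotone structure of the equation for the primitive of $\rho$, which also underlies the Hamilton--Jacobi approach of \cite{KP26}, together with the scaling argument of B\'enilan and Crandall \cite{BC}.

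\medskip
The paper is organised as follows.
\begin{itemize}
\item Section \ref{sec:prel} contains the notion of solution and the statements: the main result (Theorem \ref{thm:main}), its optimality (Theorem \ref{thm:sharp}), and the refinements for monotone kernels (Theorem \ref{thm:mono}).
\item Sections \ref{sec:ex} and \ref{sec:uni} prove Theorem \ref{thm:main}. The opening of the atoms is described in Lemma \ref{lem:fan}.
\item Sections \ref{sec:sharp} and \ref{sec:mono} prove Theorems \ref{thm:sharp} and \ref{thm:mono}. Two auxiliary lemmas are proved in the Appendix.
\end{itemize}

\section{Preliminaries and main results}\label{sec:prel}

\subsection{Distribution functions and quantiles}

To $\rho\in\Prob(\R)$ we associate
\[
F(x)=\rho((-\infty,x])\,,\qquad X(z)=\min\{x:\ F(x)\ge z\}\,,\quad 0<z<1\,.
\]
The function $X$ is non-decreasing and left-continuous, it pushes the Lebesgue measure on $(0,1)$ forward to $\rho$, and $X(z)\le x$ if and only if $z\le F(x)$. If $\rho$ has no atoms, then $F(X(z))=z$, and narrow convergence $\rho_n\to\rho$ implies uniform convergence $F_n\to F$. Indices on $F$ and $X$ always match those on $\rho$.

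We denote by $\Prob_p(\R)$ the set of measures with $X\in L^p(0,1)$, endowed with the Wasserstein distance
\[
\W_p(\rho_1,\rho_2)=\|X_1-X_2\|_{L^p(0,1)}\,,\qquad 1\le p\le+\infty\,.
\]
We use this formula for all probability measures, allowing the value $+\infty$, and recall that $\W_1(\rho_1,\rho_2)=\|F_1-F_2\|_{L^1(\R)}$. Our phase space $\Prob_V$ is $\Prob(\R)$ with the narrow topology if $V$ is bounded, and $\Prob_1(\R)$ otherwise.

\subsection{Non-atomic solutions and their quantile formulation}

\begin{defn}\label{def:sol}
A \emph{non-atomic solution}, or simply a \emph{solution}, with datum $\rho_0\in\Prob_V$ is a curve $\rho\in C([0,+\infty);\Prob_V)$ such that $\rho(0)=\rho_0$, the measure $\rho(t)$ has no atoms for $t>0$, and \eqref{eq:main} holds in the sense of distributions on $\R\times(0,+\infty)$. It is called \emph{dissipative} if $\rho(t)\in L^\infty(\R)$ for all $t>0$.
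\end{defn}

For a solution we write $w=V\ast\rho$ and $u=v(w)$. By Fubini's theorem,
\begin{equation}\label{eq:w}
w(x,t)=U\ast\rho(x,t)+\int F(x-s,t)\,d\mu(s)-\lambda F(x,t)\,,\qquad t>0\,.
\end{equation}
The map $t\mapsto F(\cdot,t)$ is continuous in the uniform norm for $t>0$. Hence $w$ and $u$ are continuous on $\R\times(0,+\infty)$, and the functions $F(\cdot,t)$ have a common modulus of continuity when $t$ ranges in a compact subset of $(0,+\infty)$. We often omit the variable $t$.

\begin{lem}\label{lem:quantile}
Let $\rho$ be a solution. For every $z\in(0,1)$, the function $X(z,\cdot)$ is continuous on $[0,+\infty)$, is of class $C^1$ on $(0,+\infty)$, and satisfies
\begin{equation}\label{eq:ode}
\partial_tX(z,t)=u(X(z,t),t)\,.
\end{equation}
If $V$ is bounded, then $|\partial_tX|\le|v(0)|+\Lambda\sup|V|$. Otherwise $|\partial_tX(z,t)|\le C(1+|X_0(z)|)$ for $t\le T$, where $C$ depends only on $v$, $\lambda$, $T$, and upper bounds for $J$, $L$, and $\|X_0\|_{L^1}$.
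\end{lem}

In particular, a solution with datum in $\Prob_p(\R)$ belongs to $C([0,+\infty);\Prob_p(\R))$. For such data our dissipative solutions are therefore exactly the dissipative measure solutions of \cite{DFFR}. Conversely, \eqref{eq:ode} implies \eqref{eq:main}, as one sees by differentiating $\int_0^1\varphi(X(z,t),t)\,dz$ for a test function $\varphi$.

The extrema in our maximum principles need not be attained. We handle them with the following lemma, or with its counterpart for suprema.

\begin{lem}\label{lem:inf}
Let $(g_i)$ be a family of Lipschitz functions on $[\tau,T]$ with $|\dot g_i|\le C(1+|g_i|)$, and let $g=\inf_ig_i$ be finite at some time. Then $g$ is Lipschitz. Suppose also that $\Phi\in L^\infty(\tau,T)$ and that, for each $i$ and a.e.\ $t$,
\[
\dot g_i(t)\ge\Phi(t)-o(1)\,,
\]
where $o(1)$ tends to zero with $\delta=|g_i(t)-g(t)|$, uniformly in $i$ and $t$. Then $\dot g\ge\Phi$ a.e.
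\end{lem}

Whenever we use this lemma, $\delta$ and $o(1)$ have the above meaning, on an arbitrary compact interval of positive times.

\subsection{Well-posedness and smoothing: the main result}

Set
\[
\vartheta(t)=b\int_0^te^{-bLs}\,ds\,,
\]
and fix $r_0>0$ such that $\mu_+((-r_0,0))\le\lambda/2$.

\begin{thm}\label{thm:main}
Assume \textup{(V1)}, \textup{(V2)}, \textup{(v)}, and let $\rho_0\in\Prob_V$.
\begin{itemize}
\item[(i)] \emph{Existence.} If $J_+\le\lambda$, there is a solution with datum $\rho_0$. If $\rho_0$ has compact support, there is a dissipative solution for all values of $J_\pm$.
\item[(ii)] \emph{Uniqueness.} If $J\le\lambda$, or if $J_-=0$, there is at most one solution with datum $\rho_0$.
\item[(iii)] \emph{Smoothing.} If $J_+<\lambda$, every solution is dissipative and satisfies
\begin{equation}\label{eq:smooth}
\|\rho(t)\|_{L^\infty}\le\frac1{(\lambda-J_+)\,\vartheta(t)}\,,\qquad t>0\,.
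\end{equation}
If $J_+\le\lambda$, every solution satisfies, for all intervals $I$ of length $|I|\le r_0$,
\begin{equation}\label{eq:holder}
\rho(t)(I)\le\Big(\frac{8|I|}{\lambda\,\vartheta(t)}\Big)^{1/2}\,,\qquad t>0\,.
\end{equation}
\item[(iv)] \emph{Stability.} If $J\le\lambda$, the solution map is continuous from $\Prob_p(\R)$ to $C([0,T];\Prob_p(\R))$ for all $T>0$ and $1\le p<+\infty$. If $J<\lambda$, two solutions with data in $\Prob_1(\R)$ satisfy
\begin{equation}\label{eq:stab1}
\dist(t)\le e^{\frac{2\Lambda L\lambda}{\lambda-J}t}\,\dist(0)\,,\qquad \dist=\max\big\{(\lambda-J)\|F_1-F_2\|_{L^\infty},\ L\,\W_1(\rho_1,\rho_2)\big\}\,.
\end{equation}
If $J_-=0$, any two solutions satisfy
\begin{equation}\label{eq:stab2}
\W_\infty(\rho_1(t),\rho_2(t))\le e^{2\Lambda Lt}\,\W_\infty(\rho_1(0),\rho_2(0))\,.
\end{equation}
\end{itemize}
\end{thm}

When $\mu=0$, this extends the uniqueness result of \cite{DFFR} to a larger class and needs no moment condition if $V$ is bounded. In that case \eqref{eq:smooth} also implies \eqref{eq:DFFR}, because $\vartheta(t)\ge b\int_0^te^{-\Lambda Ls}ds$.

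None of the conditions on $J_\pm$ in (i)--(iii) can be relaxed.

\begin{thm}\label{thm:sharp}
Let $v(r)=-r$, $\lambda>0$, and $J_\pm\ge0$. In each case below there is a compactly supported, piecewise affine kernel satisfying \textup{(V1)}, whose upward and downward jumps in $(-\infty,0)$ have total sizes $J_+$ and $J_-$, and which has the stated property.
\begin{itemize}
\item[(i)] If $J_+>\lambda$, some datum with all moments finite has no solution.
\item[(ii)] If $J>\lambda$ and $J_->0$, some finite combination of Dirac masses has a continuum of dissipative solutions. The kernel can be taken non-negative.
\item[(iii)] If $J_+=\lambda$, some datum with all moments finite has no dissipative solution. When $J_-=0$ one can take $V=\lambda\mathbf 1_{(-1,0]}$. For this kernel the exponent $1/2$ in \eqref{eq:holder} is optimal, and there is $\rho_0\in\Prob(\R)$ such that $\rho(t)\notin L^q(\R)$ for all $q>1$ and all small $t>0$.
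\item[(iv)] If $J_+<\lambda$, the factor $(\lambda-J_+)^{-1}$ in \eqref{eq:smooth} cannot be lowered.
\end{itemize}
\end{thm}

\begin{rem}
\emph{Consider the statement of \cite{DFFR} that every datum in $\Prob_p(\R)$ has exactly one dissipative solution. By the two theorems, it holds for all $v$ and all kernels with given $\lambda,J_+,J_-$ if and only if
\[
J_+<\lambda\ \text{ and }\ J\le\lambda\quad(\text{for }p<+\infty)\,,\qquad\quad J_-=0\ \text{ or }\ J\le\lambda\quad(\text{for }p=+\infty)\,.
\]
For non-atomic solutions and $p<+\infty$, the exact range is $J\le\lambda$. We do not claim that each individual kernel outside these ranges gives an ill-posed problem.}
\end{rem}

\subsection{Monotone kernels: decay and optimal constants}

In traffic models one usually assumes
\begin{itemize}
\item[(M)] $V$ is non-negative, non-decreasing, and left-continuous on $(-\infty,0]$.
\end{itemize}
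Under (V1) and (M), assumption (V2) holds with $\mu=DV$ on $(-\infty,0)$, $U\equiv V(-\infty)=\lambda-J$, and $L=J_-=0$. So Theorem \ref{thm:main} gives a unique solution for every $\rho_0\in\Prob(\R)$, and the distance $\W_\infty$ between two solutions does not increase. We write $V'$ for the a.e.\ derivative of $V$, and $J_{\rm at}\le J_{\rm sing}$ for the masses of the atomic and singular parts of $\mu$.

\begin{thm}\label{thm:mono}
Assume \textup{(V1)}, \textup{(M)}, \textup{(v)}, and let $\rho$ be the solution with datum $\rho_0\in\Prob(\R)$.
\begin{itemize}
\item[(i)] For every $t>0$ the measure $\rho(t)$ is absolutely continuous, and
\begin{equation}\label{eq:flux}
\rho\,\big(v(0)-v(V\ast\rho)\big)\le\frac{\Lambda}{bt}\,(1-F)\qquad\text{a.e.\ in }\R\,.
\end{equation}
\item[(ii)] Let $A\ge0$ and $\kappa=V(-\infty)+\int_{-\infty}^0\min\{V',AV\}\,dx$. If $\kappa>0$, then
\begin{equation}\label{eq:decay}
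\|\rho(t)\|_{L^\infty}\le\frac1{b\kappa t}+\frac1b\Big(\frac{A\Lambda}{\kappa t}\Big)^{1/2}\,,\qquad t>0\,.
\end{equation}
\item[(iii)] Let $v(r)=v(0)-br$, and let $S(t)$ be the supremum of $\|\rho(t)\|_{L^\infty}$ over all $\rho_0\in\Prob(\R)$. Then, with $1/0=+\infty$,
\[
\frac1{b(\lambda-J_{\rm at})}\le\liminf_{t\searrow0}\,tS(t)\le\limsup_{t\searrow0}\,tS(t)\le\frac1{b(\lambda-J_{\rm sing})}\,.
\]
\end{itemize}
\end{thm}

\begin{rem}
\emph{For $A>0$ we have $\kappa>0$ unless $V'=0$ a.e.\ and $V(-\infty)=0$. Replacing $V$ by $\eta^{-1}V(\cdot/\eta)$ and $A$ by $A/\eta$ multiplies the first term of \eqref{eq:decay} by $\eta$ and leaves the second unchanged. For $v(r)=1-r$ and $V(x)=\eta^{-1}e^{x/\eta}$ on $(-\infty,0]$ we get
\[
\|\rho(t)\|_{L^\infty}\le\frac\eta t+\frac1{\sqrt t}\,,
\]
whereas the right-hand side of \eqref{eq:DFFR} stays above $1/\eta$. The first term is optimal by (iii), and the second is the height of the source-type solution of \eqref{eq:local}, see \cite{LP}. The two bounds in (iii) coincide when $V$ has no Cantor part. We do not determine the optimal constant for kernels with a Cantor part.}
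\end{rem}

\section{Smoothing effect and existence of solutions}\label{sec:ex}

Let $\beta(r)=\min\{br,\Lambda r\}$. This function is increasing, Lipschitz, and positively homogeneous. For a solution, a time $t>0$, and an interval $I=[x,x']$, assumption (v) and formula \eqref{eq:w} give
\begin{equation}\label{eq:key}
\begin{aligned}
u(x')-u(x)&\ge\beta\big(w(x)-w(x')\big)\,,\\
w(x)-w(x')&\ge\lambda\rho(I)-\int\rho(I-s)\,d\mu_+(s)-L|I|\,.
\end{aligned}
\end{equation}
Thus a short interval expands unless its translates carry too much mass.

\begin{prop}\label{prop:smooth}
Part \textup{(iii)} of Theorem \ref{thm:main} holds.
\end{prop}

\begin{proof}
Let $h(z)=h_0-\varepsilon z$ with $0\le\varepsilon<h_0<1$, let $\sigma(z)=z+h(z)$, and set
\begin{equation}\label{eq:gap}
e(t)=\inf\big\{X(\sigma(z),t)-X(z,t):\ z>0,\ \sigma(z)<1\big\}\,.
\end{equation}
Since $|u(x')-u(x)|\le\Lambda(\lambda+J+L|x'-x|)$, Lemma \ref{lem:inf} applies to this family. We claim that
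\begin{equation}\label{eq:mass}
\rho([y,y+e])\le h(F(y))\qquad\text{for all }y\in\R,\ t>0\,.
\end{equation}
Otherwise there is $z>F(y)$ with $\sigma(z)<F(y+e)$. Then $X(z)>y$ and $X(\sigma(z))\le y+e$, which contradicts \eqref{eq:gap}.

Now let $I=[x,x']=[X(z),X(\sigma(z))]$, so that $\rho(I)=h(z)$ and $|I|=e+\delta$. By \eqref{eq:mass} and the uniform continuity of $F$,
\begin{equation}\label{eq:transl}
\rho(I-s)\le h(F(x-s))+o(1)\qquad\text{uniformly in }s\,.
\end{equation}

Suppose $J_+<\lambda$ and take $h$ constant. Then \eqref{eq:key}, \eqref{eq:transl}, and Lemma \ref{lem:inf} yield
\[
\dot e\ge\beta\big((\lambda-J_+)h-Le\big)\,.
\]
Since $\dot\vartheta=b(1-L\vartheta)>0$, the function $\underline e=(\lambda-J_+)h\vartheta$ solves the corresponding equation. Hence $(\underline e-e)_+$ is non-increasing. It tends to $0$ as $t\searrow0$, so $e\ge\underline e$. By \eqref{eq:mass}, every interval of length $(\lambda-J_+)h\vartheta(t)$ has mass at most $h$. As $h\in(0,1)$ is arbitrary, \eqref{eq:smooth} follows.

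Suppose $J_+\le\lambda$ and take $h(z)=\varepsilon(2-z)$ with $0<\varepsilon<1/2$. For all $s<0$ we have $h(F(x-s))\le h(z)$. If $e<r_0$ and $s\le-r_0$, then $F(x-s)\ge F(x+e)=\sigma(z)-o(1)$, and so
\[
h(F(x-s))\le(1-\varepsilon)h(z)+o(1)\,.
\]
Put $m=\mu_+((-r_0,0))\le\lambda/2$. The remaining mass of $\mu_+$ is at most $\lambda-m$, and $h(z)\ge\varepsilon$. Therefore
\[
w(x)-w(x')\ge(\lambda-m)\varepsilon h(z)-Le-o(1)\ge\tfrac12\lambda\varepsilon^2-Le-o(1)\,.
\]
It follows that $\dot e\ge\beta(\lambda\varepsilon^2/2-Le)$ a.e.\ on the open set $\{e<r_0\}$, and as before $e\ge\min\{r_0,\lambda\varepsilon^2\vartheta/2\}$. By \eqref{eq:mass}, an interval of at most this length has mass at most $2\varepsilon$. This last statement is trivial for $\varepsilon\ge1/2$. Choosing $\varepsilon^2=2|I|/(\lambda\vartheta)$ for a given interval $I$ proves \eqref{eq:holder}.
\end{proof}

For compactly supported data, a weight in space replaces the condition on $J_+$. Fix $k>0$ such that $\int e^{ks}d\mu_+(s)\le\lambda/2$.

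\begin{prop}\label{prop:compact}
Let $\rho$ be a solution which is bounded on $\R\times[\tau,T]$ for every $\tau>0$, and suppose $|X|\le R$ and $|\partial_tX|\le R$ for $t\le T$. Then $\|\rho(t)\|_{L^\infty}\le C/t$ on $(0,T]$, with $C$ depending only on $b,\lambda,L,k,R,T$.
\end{prop}

\begin{proof}
For $z<z'$ write $I=[x,x']=[X(z),X(z')]$ and $h=z'-z$, and set
\[
g_{z,z'}=\frac1h\int_Ie^{-ky}\,dy\,,\qquad g=\inf_{z<z'}g_{z,z'}\,.
\]
Then $g$ has a positive lower bound on each $[\tau,T]$, and $\rho(y)\le e^{-ky}/g$ a.e. Consequently $\rho(I-s)\le e^{ks}h\,g_{z,z'}/g$. Moreover $|I|\le e^{kR}h\,g_{z,z'}$ and
\[
\dot g_{z,z'}=e^{-kx'}\,\frac{u(x')-u(x)}h-k\,u(x)\,g_{z,z'}\,.
\]
Lemma \ref{lem:inf} applies, because $u$ is Lipschitz in $x$ on $[\tau,T]$. By \eqref{eq:key}, the difference quotient above is at least $\beta(\lambda/2-Le^{kR}g)-o(1)$. Hence there are $c,g_0>0$, depending only on $b,\lambda,L,k,R$, such that $\dot g\ge c$ a.e.\ on $\{g<g_0\}$. So $g\ge\min\{ct,g_0\}$, and we conclude from $\rho\le e^{kR}/g$.
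\end{proof}

Let $\chi_n=n\mathbf 1_{(-1/n,0)}$ and $\mu_n=\mu\ast\chi_n$. Let $V_n$ be given by (V2) with $\mu_n$ in place of $\mu$. It satisfies (V1), and it is Lipschitz on $(-\infty,0]$.

\begin{lem}\label{lem:compactness}
Let $\rho_n$ be solutions for the kernels $V_n$, or all for the kernel $V$, with $\rho_n(0)\to\rho_0$ in $\Prob_V$. Suppose that the functions $F_n(\cdot,t)$ are equicontinuous for each $t>0$. Then a subsequence converges in $\Prob_V$, at each time, to a solution for the kernel $V$ with datum $\rho_0$. If the data converge in $\Prob_p(\R)$, $p<+\infty$, the convergence holds in $C([0,T];\Prob_p(\R))$ for all $T$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:quantile}, the functions $X_n(z,\cdot)$ are bounded and equi-Lipschitz on $[0,T]$, locally uniformly in $z$. Helly's theorem, applied at rational times, gives a subsequence such that $X_n(z,\cdot)$ converges locally uniformly for every $z$. The bounds of Lemma \ref{lem:quantile} and Vitali's theorem then give the stated convergences, to a curve $\rho\in C([0,+\infty);\Prob_V)$.

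For $t>0$ the limit $F(\cdot,t)$ is continuous, so $F_n(\cdot,t)\to F(\cdot,t)$ uniformly. Therefore $\mu_n\ast F_n$ and $\mu\ast F_n$ converge uniformly to $\mu\ast F$, and $U\ast\rho_n\to U\ast\rho$ locally uniformly. By \eqref{eq:w} and dominated convergence in time, we may pass to the limit in the weak form of \eqref{eq:main}.
\end{proof}

\begin{prop}\label{prop:ex}
Part \textup{(i)} of Theorem \ref{thm:main} holds.
\end{prop}

\begin{proof}
For $\mu=0$ we recall the construction of \cite{DFFR}. The right-hand side of
\[
\partial_tX(z,t)=v\Big(\int_0^1U(X(z,t)-X(\zeta,t))\,d\zeta-\lambda z\Big)
\]
is a Lipschitz map from $X_0+L^1(0,1)$ to $L^1(0,1)$, so there is a global solution starting from $X_0$. Up to a null set of $z$, the function $X(z,\cdot)$ solves the scalar equation $\dot x=v(g(x,t)-\lambda z)$, where $g(x,t)=\int_0^1U(x-X(\zeta,t))\,d\zeta$. This vector field is Lipschitz in $x$ and strictly increasing in $z$. Hence $X(\cdot,t)$ is strictly increasing for $t>0$, and it defines a solution.

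This gives solutions $\rho_n$ with datum $\rho_0$ for the kernels $V_n$, since each $V_n$ also has a decomposition with no measure part. Applied to that decomposition, \eqref{eq:smooth} shows that $\rho_n$ is bounded away from $t=0$.

For uniform estimates we use the decomposition with $U$ and $\mu_n$. We have $(\mu_n)_+\le\mu_+\ast\chi_n$, and convolution with $\chi_n$ moves mass to the left. So $J_\pm$ do not increase, and the same $r_0$ and $k$ work for all $n$. If $J_+\le\lambda$, then \eqref{eq:holder} holds uniformly in $n$. If $\rho_0$ has compact support, Lemma \ref{lem:quantile} and Proposition \ref{prop:compact} give $\|\rho_n(t)\|_{L^\infty}\le C_T/t$ on $(0,T]$. In both cases Lemma \ref{lem:compactness} provides the required solution.
\end{proof}

\section{Uniqueness and stability of solutions}\label{sec:uni}

When $J_-=0$ we compare the quantile functions of two solutions.

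\begin{prop}\label{prop:horizontal}
If $J_-=0$, then \eqref{eq:stab2} holds.
\end{prop}

\begin{proof}
Let $E(t)=\sup_z|X_1(z,t)-X_2(z,t)|$, and assume $E(0)<+\infty$. By \eqref{eq:w},
\[
w_i(X_i(z))=\int_0^1U(X_i(z)-X_i(\zeta))\,d\zeta+\int F_i(X_i(z)-s)\,d\mu(s)-\lambda z\,.
\]
Hence $|\partial_t(X_1-X_2)|\le\Lambda\big(J+L|X_1-X_2|+L\W_1(\rho_1,\rho_2)\big)$, and the last term is locally bounded by Lemma \ref{lem:quantile}. So $E$ is locally Lipschitz on $[0,+\infty)$.

Suppose $X_1(z)-X_2(z)=E-\delta$ at some $t>0$. Since $F_1(y+E)\ge F_2(y)$ for all $y$, we have $F_1(X_1(z)-s)\ge F_2(X_2(z)-s)-o(1)$. As $\mu\ge0$, this gives
\[
w_1(X_1(z))-w_2(X_2(z))\ge-2LE-o(1)\,,\qquad\text{so}\qquad\partial_t(X_1-X_2)(z)\le2\Lambda LE+o(1)\,.
\]
The same holds with the indices exchanged. Lemma \ref{lem:inf} yields $\dot E\le2\Lambda LE$.
\end{proof}

When $J_->0$ we compare the distribution functions instead.

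\begin{prop}\label{prop:vertical}
Let $J_+<\lambda$, and let $M(t)$ be the right-hand side of \eqref{eq:smooth}. For two solutions set $D=\|F_1-F_2\|_{L^\infty}$ and $W=\W_1(\rho_1,\rho_2)$, and assume $W(0)<+\infty$. Then $D$ is locally Lipschitz on $(0,+\infty)$, $W$ is locally Lipschitz on $[0,+\infty)$, and a.e.
\begin{equation}\label{eq:DW}
\dot D\le\Lambda M(t)\big(LW-(\lambda-J)D\big)_+\,,\qquad\dot W\le2\Lambda(JD+LW)\,.
\end{equation}
\end{prop}

\begin{proof}
The regularity of $W$ follows from Lemma \ref{lem:quantile}. Let $g_i=U\ast\rho_i+\mu\ast F_i$. Then $|g_1-g_2|\le JD+LW$ and $\partial_tX_i=v(g_i(X_i)-\lambda z)$. The set of $z$ for which a given $x$ lies between $X_1(z)$ and $X_2(z)$ has measure $|F_1(x)-F_2(x)|$. Since $|\partial_xg_2|\le L+|\mu|\ast\rho_2$, we get
\[
\int_0^1|g_2(X_1)-g_2(X_2)|\,dz\le\int_\R|\partial_xg_2|\,|F_1-F_2|\,dx\le LW+JD\,.
\]
This proves the bound on $\dot W$.

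On compact intervals of positive times, $u_i$ is Lipschitz in $x$ by \eqref{eq:smooth}. Its integral curves do not cross and include the quantiles, so $F_i$ is constant along them. Let $Y$ be any integral curve of $u_1$, and put $q(t)=(F_2-F_1)(Y(t),t)$. If $Z$ is the integral curve of $u_2$ with $Z(t)=Y(t)$, then
\[
q(t')-q(t)=F_2(Y(t'),t')-F_2(Z(t'),t')\,.
\]
Since $0\le\partial_xF_2\le M$, all Dini derivatives of $q$ lie between $0$ and $M(u_1-u_2)(Y(t),t)$. Along $Y$ we have $w_2-w_1=g_2-g_1-\lambda q$. Hence the functions $q$ are locally equi-Lipschitz and, for both signs,
\[
\pm\dot q\le\Lambda M\,(JD+LW\mp\lambda q)_+\,.
\]
The supremum of all the functions $\pm q$ is $D$, and Lemma \ref{lem:inf} concludes the proof.
\end{proof}

To use \eqref{eq:DW} for two solutions with the same datum, we need $D(0^+)=0$. This does not follow from continuity in time if $\rho_0$ has atoms. Let $\Pi_x$ be the projection of $\R$ onto the interval $[F_0(x^-),F_0(x)]$. We call \emph{fan} of $\rho_0$ a function $f(x,\theta)$ on $\R^2$, continuous in $\theta$, such that
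\begin{equation}\label{eq:fan}
f(x,\theta)=\Pi_x\big(\Gamma(x,\theta)/\lambda\big)\,,\qquad\Gamma(x,\theta):=\theta+U\ast\rho_0(x)+\int f(x-s,\theta)\,d\mu(s)\,,
\end{equation}
and such that $\Gamma$ is non-decreasing in $\theta$. Note that $f(\cdot,\theta)=F_0$ outside the countable set of atoms.

\begin{lem}\label{lem:fan_ex}
If $J\le\lambda$ and $J_+<\lambda$, every $\rho_0\in\Prob_V$ has a fan.
\end{lem}

\begin{proof}
Consider the functions $f$ with $f(x,\theta)\in[F_0(x^-),F_0(x)]$ which are Lipschitz in $\theta$ with $0\le\partial_\theta f\le(\lambda-J_+)^{-1}$. They form a compact convex subset of a countable product of copies of $C(\R)$, one for each atom, with the topology of locally uniform convergence. For such $f$,
\[
0\le1-\frac{J_-}{\lambda-J_+}\le\partial_\theta\Gamma\le1+\frac{J_+}{\lambda-J_+}=\frac\lambda{\lambda-J_+}\,.
\]
So $f\mapsto\Pi_x(\Gamma/\lambda)$ maps this set into itself, and it is continuous by dominated convergence. The Schauder--Tychonoff theorem gives a fixed point, which is a fan.
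\end{proof}

\begin{lem}\label{lem:fan}
Let $J\le\lambda$, let $f$ be a fan of $\rho_0$, and let $\rho$ be any solution with datum $\rho_0$. If $t_n\searrow0$ and $\theta_n\to\theta\in\R$, then
\[
F\big(x+t_nv(-\theta_n),t_n\big)\to f(x,\theta)\qquad\text{for every }x\in\R\,.
\]
\end{lem}

\begin{proof}
The map $\theta\mapsto v(-\theta)$ is an increasing homeomorphism of $\R$. Set
\[
\Delta(x)=\sup_{\theta\in\R}\ \limsup_{t\searrow0}\big|F(x+tv(-\theta),t)-f(x,\theta)\big|\,.
\]
Since $F$ is monotone in $x$ and $f$ is continuous in $\theta$, sequences as in the statement satisfy
\begin{equation}\label{eq:Delta}
\limsup_n\big|F(x+t_nv(-\theta_n),t_n)-f(x,\theta)\big|\le\Delta(x)\,.
\end{equation}
By narrow continuity, all limit points of $F(y,t)$ as $(y,t)\to(x,0)$ lie in $[F_0(x^-),F_0(x)]$. Hence $\Delta(x)\le\rho_0(\{x\})$. We claim that
\begin{equation}\label{eq:sub}
\Delta(x)\le\overline\Delta(x):=\frac1\lambda\int\Delta(x-s)\,d|\mu|(s)\,.
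\end{equation}
The claim implies the lemma. Indeed, $\Delta$ is summable, so if it is not zero it attains its maximum on a finite set. At the rightmost point $x$ of this set, $\Delta(x-s)<\Delta(x)$ for all $s<0$. This contradicts \eqref{eq:sub}, because $J\le\lambda$.

To prove \eqref{eq:sub}, let $x$ be an atom and let $F_0(x^-)<z<F_0(x)$. By Lemma \ref{lem:quantile}, $X(z,t)=x+t\xi(t)$ with $\xi$ bounded and $C^1$ on $(0,1]$. Define $\theta^\pm=\theta^\pm(z)$ by
\[
v(-\theta^+)=\limsup_{t\searrow0}\xi(t)\,,\qquad v(-\theta^-)=\liminf_{t\searrow0}\xi(t)\,.
\]
For each sign there are $t_n\searrow0$ with $\xi(t_n)\to v(-\theta^\pm)$ and $t_n\dot\xi(t_n)\to0$. If $\theta^-<\theta^+$, one takes suitable local extrema of $\xi$. If $\theta^-=\theta^+$, one applies the mean value theorem to $\xi$ as a function of $\log t$.

Thus $\partial_tX(z,t_n)\to v(-\theta^\pm)$, that is, $w(X(z,t_n),t_n)\to-\theta^\pm$. We insert this in \eqref{eq:w} and use $F(X(z,t_n),t_n)=z$. Estimate \eqref{eq:Delta} at the points $x-s$ and Fatou's lemma then give
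\begin{equation}\label{eq:Gamma}
\big|\Gamma(x,\theta^\pm(z))-\lambda z\big|\le\lambda\overline\Delta(x)\,.
\end{equation}

Fix $\theta$, and suppose that some $z$ satisfies
\[
\liminf_{t\searrow0}F(x+tv(-\theta),t)<z<f(x,\theta)-\overline\Delta(x)\,.
\]
Then $F_0(x^-)<z<F_0(x)$, and $X(z,t)>x+tv(-\theta)$ along a sequence $t\searrow0$. So $\theta\le\theta^+(z)$. Since $f(x,\theta)>F_0(x^-)$, relations \eqref{eq:fan} and \eqref{eq:Gamma} and the monotonicity of $\Gamma$ give
\[
\lambda f(x,\theta)\le\Gamma(x,\theta)\le\Gamma(x,\theta^+(z))\le\lambda\big(z+\overline\Delta(x)\big)\,,
\]
a contradiction. Similarly, suppose $f(x,\theta)+\overline\Delta(x)<z<\limsup_{t\searrow0}F(x+tv(-\theta),t)$. Then $\theta\ge\theta^-(z)$ and $f(x,\theta)<F_0(x)$, so $\lambda f(x,\theta)\ge\Gamma(x,\theta^-(z))\ge\lambda(z-\overline\Delta(x))$, again a contradiction. This proves \eqref{eq:sub}.
\end{proof}

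\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (i) and (iii) are Propositions \ref{prop:ex} and \ref{prop:smooth}. Proposition \ref{prop:horizontal} gives \eqref{eq:stab2}, and hence uniqueness when $J_-=0$.

Let $J\le\lambda$ and $J_->0$, so that $J_+<\lambda$. Let $\rho_1,\rho_2$ be solutions with datum $\rho_0$, and let $f$ be a fan given by Lemma \ref{lem:fan_ex}. To show that $D(0^+)=0$, take any $t_n\searrow0$ and $x_n\in\R$. It suffices to find a subsequence along which $F_1(x_n,t_n)$ and $F_2(x_n,t_n)$ have the same limit. If $x_n$ is unbounded, this follows from tightness. Otherwise we may assume $x_n\to x$ and $x_n=x+t_nv(-\theta_n)$ with $\theta_n\to\theta\in[-\infty,+\infty]$. For finite $\theta$, both limits equal $f(x,\theta)$ by Lemma \ref{lem:fan}. By \eqref{eq:fan}, $f(x,\cdot)$ equals $F_0(x)$ near $+\infty$ and $F_0(x^-)$ near $-\infty$. So, by monotonicity, both limits equal $F_0(x)$ if $\theta=+\infty$, and $F_0(x^-)$ if $\theta=-\infty$.

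Now let $\overline D(t)=\sup_{(0,t]}D$ and $t\le T$. Since $W(0)=0$, the second inequality in \eqref{eq:DW} gives $W(t)\le Ct\overline D(t)$. Since $M(t)\le C/t$ and $J\le\lambda$, the first one gives $\dot D\le C\overline D$. Together with $D(0^+)=0$, this yields $\overline D(t)\le C\int_0^t\overline D$. Hence $D=0$, which proves (ii).

The continuity of the solution map follows from \eqref{eq:holder}, Lemma \ref{lem:compactness}, and uniqueness. Finally, let $J<\lambda$. By \eqref{eq:DW}, a.e.\ on $\{(\lambda-J)D>LW\}$ we have $\dot\dist\le0$, and a.e.\ on the complement
\[
\dot\dist=L\dot W\le2\Lambda L\Big(\frac J{\lambda-J}+1\Big)\dist\,.
\]
This proves \eqref{eq:stab1} for data without atoms, for which $\dist$ is continuous at $t=0$. For general data we convolve both with the same mollifier, which does not increase $\dist(0)$, and use the continuity of the solution map.
\end{proof}

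\section{Optimality of the thresholds}\label{sec:sharp}

Multiplying $V$ by a constant only rescales time when $v(r)=-r$, so we take $\lambda=1$. All our examples have
\[
\mu=J_+\delta_{-1}-J_-\delta_{-N}\,,
\]
where $N$ is either $3/2$ or an integer larger than $1$. We take $U$ piecewise affine and constant on $[-j-\frac14,-j+\frac14]$ for each integer $j\ge0$. The right limits $c_j=V((-j)^+)$, $j\ge1$, can then be prescribed freely. Those not mentioned below are zero, and $U$ vanishes near $-\infty$.

The data have the form $\rho_0=\sum_{k\in\mathbb Z}m_k\delta_k$. We call \emph{cluster $k$} the mass which starts at $k$. By Lemma \ref{lem:quantile} there is $t_0>0$ such that, for every solution, each cluster stays within distance $1/8$ of its starting point up to time $t_0$. We work on $[0,t_0]$, reducing $t_0$ if necessary. Let $g_k(y,t)$ be the mass of cluster $k$ to the right of $k+y$. For $|y|\le1/8$,
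\begin{equation}\label{eq:cluster}
w(k+y)=g_k(y)-J_+g_{k+1}(y)+J_-g_{k+N}(y)+\sum_{j\ge1}c_jm_{k+j}\,,
\end{equation}
where the term with $J_-$ is absent if $N=3/2$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We divide the proof into four steps.

\smallskip\noindent
\textbf{Step 1 - Non-existence.} Let $J_+>1$, $N=3/2$, and $m_k=(J_+-1)J_+^{-k}$ for $k\ge1$, with no other atoms. Suppose that a solution exists, and put $\gamma_k=g_k/m_k$. Then \eqref{eq:cluster} reads $w(k+y)=m_k(\gamma_k(y)-\gamma_{k+1}(y))$. Fix $\gamma\in(0,1)$, and let $k+y_k(t)$ be the quantile which has a fraction $\gamma$ of cluster $k$ to its right. By \eqref{eq:ode},
\[
\dot y_k=m_k\big(\gamma_{k+1}(y_k,t)-\gamma_{k+1}(y_{k+1},t)\big)\,,\qquad y_k(0)=0\,.
\]
Since $\gamma_{k+1}(\cdot,t)$ is non-increasing, $\dot y_k\le0$ when $y_k\ge y_{k+1}$, and $\dot y_k\ge0$ when $y_k\le y_{k+1}$. Hence $\max_{[0,t_0]}|y_k|$ is non-decreasing in $k$. It is also at most $m_kt_0$, which tends to $0$. So $y_k\equiv0$ for all $k$ and $\gamma$, and the atoms persist. This contradiction proves (i).

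\smallskip\noindent
\textbf{Step 2 - Chains of equal atoms.} Let $N=3/2$ and $c_1=J_+$. Put atoms of equal mass $m$ at $1,\dots,n$, and none at $n+1$. Set
\[
a_k=\sum_{i=0}^{n-k}J_+^i\,,\qquad\text{so that}\qquad a_n=1\,,\quad a_k=1+J_+a_{k+1}\ge a_{k+1}\,.
\]
Let cluster $k$ have the constant density $a_k/t$ on $k+t[-m,-m+m/a_k]$. For $k<n$, at $y=t(r-m)$ with $0\le r\le m/a_k$, formula \eqref{eq:cluster} gives
\[
w(k+y)=(m-a_kr)-J_+(m-a_{k+1}r)+J_+m=m-r\,.
\]
For $k=n$ we get $w=m-r$ directly. So the velocity is $y/t$, and \eqref{eq:ode} holds. With $m=1/n$ we obtain a solution on $[0,t_0]$ with $\|\rho(t)\|_{L^\infty}=a_1/t$, which can be continued by Theorem \ref{thm:main}(i). If $J_+<1$, then $a_1\to(1-J_+)^{-1}$ as $n\to+\infty$. Since $\vartheta(t)/t\to1$ as $t\searrow0$, this proves (iv).

\smallskip\noindent
\textbf{Step 3 - Failure of smoothing.} Let $J_+=1$ in Step 2, so that $a_k=n-k+1$. Then \eqref{eq:cluster} is the same as for $V=\mathbf 1_{(-1,0]}$. Thus solutions are unique on $[0,t_0]$ by Proposition \ref{prop:horizontal}, whose proof is local in time. For $m=1/n$, the first cluster has mass $1/n$ and length $t/n^2$. So the exponent in \eqref{eq:holder} is optimal.

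Now place infinitely many chains one after another, separated by single empty sites. Let the $j$-th chain, $j\ge1$, have $n_j$ atoms and total mass $2^{-j}$. The chains do not interact on $[0,t_0]$. For $n_j=j$, all moments of $\rho_0$ are finite, and $\|\rho(t)\|_{L^\infty}\ge j/t$ for every $j$. For $n_j=2^{j^2}$ and $1<q<+\infty$, we have $\int\rho(t)^q\,dx\ge2^{-j-1}(n_j/(2t))^{q-1}$ for every $j$, so the integral is infinite. This proves (iii).

\smallskip\noindent
\textbf{Step 4 - Non-uniqueness.} Let $J_->0$ and $J_++J_->1$. Then we can choose $n$ with $J_-a_1>1$. Take $N=n+1$, $c_1=J_+$, and $c_j=1$ for $2n+1\le j\le3n$. These values allow $V\ge0$. With $m=1/(n+3)$, let
\[
\rho_0=2m\,\delta_{-n}+m\sum_{k=1}^n\delta_k+m\,\delta_{3n+1}\,.
\]
The last atom evolves as a chain of length one. It adds the constant $m$ to $w$ on clusters $1,\dots,n$, and it does not act on cluster $-n$. So clusters $1,\dots,n$ evolve as in Step 2 with an additional drift $-m$. In particular,
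\[
g_1(t\xi,t)=0\quad\text{for }\xi\ge-2m+m/a_1\,,\qquad g_1(t\xi,t)=m\quad\text{for }\xi\le-2m\,.
\]
In cluster $-n$, let the quantile which has mass $\zeta\in(0,2m)$ of this cluster to its right move with a constant velocity $\xi(\zeta)$. By \eqref{eq:cluster}, we obtain a solution provided that $\xi$ is strictly decreasing and
\[
\xi(\zeta)=-\zeta-J_-\,g_1(t\xi(\zeta),t)\,.
\]
This equation is solved by $\xi=-\zeta$ if $\zeta\le(2-1/a_1)m$, and by $\xi=-\zeta-J_-m$ if $\zeta\ge(2-J_-)m$. Since $J_-a_1>1$ and $a_1\ge1$, the two ranges share a non-empty open subinterval of $(0,2m)$. For any $\zeta_*$ in it, use the first formula for $\zeta<\zeta_*$ and the second for $\zeta\ge\zeta_*$. Cluster $-n$ then has density $1/t$ on two separated intervals, of masses $\zeta_*$ and $2m-\zeta_*$. These distinct solutions are bounded and compactly supported at time $t_0$. By Theorem \ref{thm:main}(i) they extend to global dissipative solutions, which proves (ii).
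\end{proof}

\section{Smoothing and decay for monotone kernels}\label{sec:mono}

In this section we assume (M). Passing to a moving frame, we may suppose $v(0)=0$. We write $\phi=-v$ and $G=1-F$, so that \eqref{eq:w} becomes
\begin{equation}\label{eq:wG}
w=\lambda G-\mu\ast G\ge0\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
We prove the three statements in turn.

\smallskip\noindent
\textbf{Step 1 - The flux bound.} Let $\alpha=b/\Lambda$. By (v), $r\phi'(r)\ge\alpha\phi(r)$ for a.e.\ $r>0$. Hence $\phi(cr)\ge c^\alpha\phi(r)$ for $c>1$ and $r\ge0$. Fix $c>1$ and set, for $m\in(0,1)$,
\[
Y(m,t)=X(1-m,t)\,,\qquad\widetilde Y(m,t)=Y(m/c,c^\alpha t)\,,\qquad E(t)=\sup_m\,(Y-\widetilde Y)(m,t)\,.
\]
Since $Y$ is non-increasing in $m$, we have $E(0)\le0$. The velocities are bounded, so $E$ is Lipschitz. As $G(x,t)$ is the measure of $\{m:Y(m,t)>x\}$,
\begin{equation}\label{eq:G}
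G(x+E(t),t)\le c\,G(x,c^\alpha t)\qquad\text{for all }x\,.
\end{equation}
Suppose $Y-\widetilde Y=E-\delta$ at $(m,t)$, and let $\widetilde w=w(\widetilde Y,c^\alpha t)$. By \eqref{eq:wG} and \eqref{eq:G},
\[
w(Y,t)\ge\lambda m-c\int G(\widetilde Y-\delta-s,c^\alpha t)\,d\mu(s)=c\widetilde w-o(1)\,.
\]
Therefore $\partial_t(Y-\widetilde Y)=c^\alpha\phi(\widetilde w)-\phi(w(Y,t))\le o(1)$. Lemma \ref{lem:inf} gives $E\le0$, and then \eqref{eq:G} gives $G(x,t)\le c\,G(x,c^\alpha t)$.

Since $c>1$ is arbitrary, $t^{1/\alpha}G(x,t)$ is non-decreasing in $t$. Thus $-\partial_tG\le G/(\alpha t)$ in the sense of distributions. By \eqref{eq:Ft} below, $-\partial_tG=\phi(w)\rho$. By continuity in time, \eqref{eq:flux} follows for every $t>0$ as an inequality between measures. Since $\rho(t)$ has no atoms, $\rho(t)$-a.e.\ point has positive mass in each of its right neighbourhoods. As $V(0^-)>0$, we have $w>0$ at these points. Hence $\rho(t)$ is absolutely continuous.

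\smallskip\noindent
\textbf{Step 2 - Decay.} By Step 1, $\rho w\le\gamma/t$ with $\gamma=\Lambda/b^2$. Define $e$ by \eqref{eq:gap} with $h$ constant, and let $I=[x,x']=[X(z),X(z+h)]$. The measure $\mu-\min\{V',AV\}\,ds$ is non-negative and has mass $\lambda-\kappa$. Moreover $\int\rho(I-s)V(s)\,ds=\int_Iw\,dy$. So \eqref{eq:key} and \eqref{eq:transl} give
\[
w(x)-w(x')\ge\kappa h-A\int_Iw\,dy-o(1)\,.
\]
From $h\min_Iw\le\int_Iw\,d\rho\le\gamma|I|/t$ we get a bound on the minimum of $w$ on $I$. By \eqref{eq:wG} and \eqref{eq:transl}, the oscillation of $w$ on $I$ is at most $\lambda h+o(1)$. Hence
\[
\int_Iw\,dy\le e\Big(\frac{\gamma e}{th}+\lambda h\Big)+o(1)\,.
\]
By Lemma \ref{lem:inf}, the function $\ell=e/h$ satisfies
\[
\dot\ell\ge\beta\big(\kappa-A\gamma\ell^2/t-A\lambda h\ell\big)\,.
\]
Fix $T>0$ and $0<\kappa'<\kappa$, and set
\[
q=\Big(\frac{A\gamma}{\kappa'}\Big)^{1/2}\,,\qquad Q(t)=\frac1{b\kappa't}+\frac q{\sqrt t}\,,\qquad\underline\ell=\frac1Q\,.
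\]
Then
\[
0<-\dot Q=\frac1{b\kappa't^2}+\frac q{2t^{3/2}}\le\frac1{b\kappa't^2}+\frac{2q}{t^{3/2}}=b\kappa'Q^2-\frac{bA\gamma}t\,,
\]
that is, $0<\dot{\underline\ell}\le b(\kappa'-A\gamma\underline\ell^2/t)$. If $h$ is so small that $A\lambda h\underline\ell(T)\le\kappa-\kappa'$, then $\dot\ell\ge\dot{\underline\ell}$ a.e.\ on $\{t\le T:\ell<\underline\ell\}$. Since $\underline\ell(0^+)=0$, it follows that $\ell\ge\underline\ell$ on $(0,T]$. As this holds for all small $h$, \eqref{eq:mass} gives $\|\rho(t)\|_{L^\infty}\le Q(t)$. Letting $\kappa'\nearrow\kappa$ proves \eqref{eq:decay}.

\smallskip\noindent
\textbf{Step 3 - The optimal constant.} The upper bound follows from \eqref{eq:decay}, because $\kappa\to\lambda-J_{\rm sing}$ as $A\to+\infty$.

For the lower bound, fix $n\ge1$ and finitely many distinct atoms $s_l$ of $\mu$ (possibly none), of total mass $J'$. Let $x_1<\dots<x_K=0$ be the points $\sum_li_ls_l$ with integers $0\le i_l\le n$. Set $m_K=1$, and define $m_{K-1},\dots,m_1$ recursively by requiring that $\sum_{j\ge k}V(x_k-x_j)m_j$ be independent of $k$. By induction,
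\[
\lambda m_k=\sum_{j>k}\big(V(x_{k+1}-x_j)-V(x_k-x_j)\big)m_j\ge\sum_{j>k}\mu(\{x_k-x_j\})\,m_j>0\,,\qquad k<K\,,
\]
since some $x_k-s_l$ is again one of the points. Normalising the masses, we obtain $\rho_0\in\Prob(\R)$ with atoms exactly at the points $x_k$, and a number $\theta_0$ such that, for all $k$,
\[
-\theta_0=V\ast\rho_0(x_k)=U\ast\rho_0(x_k)+\int F_0\big((x_k-s)^-\big)\,d\mu(s)-\lambda F_0(x_k^-)\,.
\]

Equation \eqref{eq:fan} determines $f(x_k,\cdot)$ recursively from right to left. Since $\mu\ge0$, the result is a fan. By the last display, for small $\theta-\theta_0\ge0$ it is given by
\[
f(x_k,\theta)=F_0(x_k^-)+a_k(\theta-\theta_0)\,,\qquad\lambda a_k=1+\sum_{j>k}\mu(\{x_k-x_j\})\,a_j\,.
\]
Starting from $x_1=n\sum_ls_l$, we can subtract any $n$ of the $s_l$, with repetitions, without leaving the set of atoms of $\rho_0$. Hence $a_1\ge\lambda^{-1}\sum_{i=0}^n(J'/\lambda)^i$.

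The interval between $x_1+tv(-\theta_0)$ and $x_1+tv(-\theta)$ has length $bt(\theta-\theta_0)$. By Lemma \ref{lem:fan}, its mass tends to $a_1(\theta-\theta_0)$ as $t\searrow0$. Thus $\liminf_{t\searrow0}tS(t)\ge a_1/b$. We conclude by letting $n\to+\infty$ and $J'\to J_{\rm at}$.
\end{proof}

\appendix
\section{Two technical lemmas}

\begin{proof}[Proof of Lemma \ref{lem:quantile}]
By \eqref{eq:main}, the distribution $\partial_tF+u\rho$ does not depend on $x$. The measure $u\rho$ is finite on bounded time intervals, and $F$ vanishes as $x\to-\infty$. Translating a test function to $-\infty$ therefore gives
\begin{equation}\label{eq:Ft}
\partial_tF+u\rho=0\qquad\text{on }\R\times(0,+\infty)\,.
\end{equation}
Fix $t_0>0$, let $x_0=X(z,t_0)$, and let $c_-<u(x_0,t_0)<c_+$. Near $(x_0,t_0)$ we have
\[
\partial_tF+c_+\partial_xF\ge0\ge\partial_tF+c_-\partial_xF\,.
\]
There, the continuous function $F$ is non-decreasing along lines of speed $c_+$ and non-increasing along lines of speed $c_-$. Recall that $F(x,t_0)<z=F(x_0,t_0)$ for $x<x_0$. So, for small $r>0$ and all $x<x_0$ close to $x_0$,
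\[
F(x+c_-r,t_0+r)<z\le F(x_0+c_+r,t_0+r)\,.
\]
For small $r<0$ the same holds with $c_-$ and $c_+$ exchanged. In both cases $c_-\le(X(z,t_0+r)-x_0)/r\le c_+$. This proves \eqref{eq:ode} and the $C^1$ regularity.

If $V$ is bounded, then $|u|\le|v(0)|+\Lambda\sup|V|$. Otherwise, $|V(x)|\le\lambda+J+L|x|$ gives $|u(x,t)|\le C(1+|x|+\|X(\cdot,t)\|_{L^1})$, and the last norm is locally bounded on $[0,+\infty)$. In either case $X(z,\cdot)$ is Lipschitz up to $t=0$, locally uniformly in $z$. Its limit as $t\searrow0$ is thus left-continuous in $z$. By narrow continuity it equals $X_0$ a.e., and hence everywhere. For unbounded $V$, Gronwall's lemma, applied first to $\|X(\cdot,t)\|_{L^1}$ and then to $|X(z,t)|$, gives the stated bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:inf}]
By Gronwall's lemma, $g$ is bounded, and the functions $g_i$ which satisfy $g_i\le g+1$ at some time are uniformly bounded. They are therefore equi-Lipschitz, and their infimum $g$ is Lipschitz.

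Let $t$ be a point of differentiability of $g$ and a Lebesgue point of $\Phi$. For small $r>0$ choose $i$ with $g_i(t+r)\le g(t+r)+r^2$. Then $g_i-g\le C'r$ on $[t,t+r]$, and
\[
\frac{g(t+r)-g(t)}r\ge\frac{g_i(t+r)-g_i(t)}r-r\ge\frac1r\int_t^{t+r}\Phi\,ds-\varepsilon(r)\,,
\]
where $\varepsilon(r)\to0$ as $r\searrow0$. Hence $\dot g(t)\ge\Phi(t)$.
\end{proof}

\end{document}
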